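\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pres}{\bar{\mathfrak{p}}}
\newcommand{\cond}{\mathfrak{f}(E/K)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}

\newtheorem{ithm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\begin{document}
\title{Periodic points and the ramification of Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mornev proved that, for a Drinfeld module over a local field, a single higher
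ramification group acts trivially on all Tate modules away from the residual
characteristic. We give an elementary proof which treats the torsion points as
periodic points of one additive polynomial. It needs no stable reduction, Tate
uniformization or Artin--Schreier theory, and it gives a sharp bound in terms
of the leading coefficient of that polynomial.

We also give short proofs of Mornev's volume bound on the conductor and of his
open image theorem for period lattices of rank~$1$.
\end{abstract}

\section*{Introduction}

Fix a local field $K\supset\Fq$ with normalized valuation $v$ and separable
closure $K^s$. Write $I_K$ for its inertia group and $I_K^u$, $u\ge0$, for the
ramification groups in upper numbering. Let $A$ be the ring of elements of a
global function field $F/\Fq$ that are regular outside a place~$\infty$.
Consider a Drinfeld $A$-module $E$ over $K$, given by $\Fq$-linear polynomials
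$\varphi_a\in K[X]$, $a\in A$. We assume throughout that $E$ has \emph{finite
residual characteristic}: the linear coefficients $\varphi_a'(0)$ are integral.
The elements $a$ with $v(\varphi_a'(0))>0$ then form a maximal ideal $\pres$,
the \emph{residual characteristic}.

For $\fp\ne\pres$ the wild inertia group can have infinite image in
$\GL(T_\fp E)$. The main theorem of Mornev \cite[Theorem~1]{M} asserts that
nevertheless some $I_K^u$ acts trivially on all these Tate modules. Our aim is
to prove this directly, with an explicit value of~$u$.

The class group of $A$ is finite, so we can fix a generator $t$ of a positive
power of~$\pres$. Replacing $\varphi_a(X)$ by $\beta^{-1}\varphi_a(\beta X)$
with $v(\beta)\gg0$, we arrange that $\varphi_t$ has integral coefficients.
Let $\Delta$ be its leading coefficient.

\begin{ithm}\label{main}
If $u>v(\Delta)/(q-1)$ then $I_K^u$ acts trivially on $T_\fp E$ for every prime
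$\fp\ne\pres$.
\end{ithm}

The inequality for $u$ cannot be weakened (Example~\ref{sharp}).

The other two principal results of \cite{M} are stated in terms of the period
lattice~$\Lambda$ of the Tate uniformization, which we recall in
\S\ref{periods}. Suppose that $E$ has stable reduction and that $\Lambda$ is
defined over~$K$. The \emph{conductor} $\cond$ is then the smallest integer
$m\ge0$ for which $I_K^{m+1}$ acts trivially on all $T_\fp E$, $\fp\ne\pres$.
Let $q_\infty$ be the cardinality of the residue field at~$\infty$.

\begin{ithm}\label{volume}
Suppose that $E$ has rank $r$ and stable reduction, and that $\Lambda$ is
defined over~$K$ and has rank $r-s$. Then
\[
\cond\le\vol(\Lambda)^s\cdot q_\infty^{\,s(r-s)}.
\]
\end{ithm}

In \cite[Theorem~2]{M} the place of $q_\infty$ is taken by a constant which is
at least as large.

\begin{ithm}\label{open}
Suppose that $E$ has rank $r$ and that its period lattice has rank~$1$. Then
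the image of $I_K$ in $\GL(\prod_{\fp\ne\pres}T_\fp E)$ is commensurable with
the group of points of a closed subgroup scheme $U\cong\Ga^{r-1}$. The same
holds in each $\GL(T_\fp E)$, $\fp\ne\pres$.
\end{ithm}

The proof of Theorem~\ref{main} in \cite{M} is based on an argument of Pink.
It enlarges $K$ to obtain a Tate uniformization and expresses the action of
inertia by a Kummer pairing. Moore determinants reduce this pairing to
Artin--Schreier equations, whose breaks are known from Hasse, and the bound is
then carried back to the original field. Mornev and Pink \cite{MP} recover the
theorem from a much finer study of the same pairing. Earlier, Taguchi \cite{T}
and Gardeyn \cite{G} estimated the different of fields of torsion points. This
is a closely related problem, since a bound on the different of a Galois
extension bounds its upper breaks. For $A=\Fq[t]$ and rank~$2$, Asayama and
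Huang \cite{AH} computed the ramification under additional hypotheses and found
the value $-v(j)/(q-1)$; see also \cite{H}. I have not found the bound of
Theorem~\ref{main} in the literature for general $A$ and rank.

\medskip
Our proof of Theorem~\ref{main} is contained in \S\ref{cycles} and
\S\ref{bound}. A torsion point of order prime to $\pres$ is periodic
under~$\varphi_t$. Its cycle is attracting, and it lies in a disc which does not
depend on the order. Given $\sigma\in I_K^u$, we join a uniformizer $\alpha$ of
a Galois extension containing the cycle to $\sigma\alpha$ by a line segment.
This deforms the cycle into its conjugate through approximate cycles. The error
is controlled by $u$ and the single polynomial~$\varphi_t$, whatever the length
of the cycle. An attracting cycle cannot move in such a family, so $\sigma$
fixes it.

The idea of bounding ramification through approximate solutions goes back to
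Fontaine \cite{F} and Deligne \cite{De}; see also \cite{AS,Y}. In particular
Lemma~\ref{segment} is a form of \cite[Proposition~1.4]{F}. What we add is its
application to the cycles of~$\varphi_t$. The dynamical view of torsion points
is also known, see Ingram~\cite{I}.

Theorems~\ref{volume} and~\ref{open} are proved in \S\ref{applications}, on
which Theorem~\ref{main} does not depend. There we follow \cite{M} in using the
Kummer pairing. Minkowski's packing argument replaces the vector bundles of
\cite{M}. The open image comes from a count of ramification indices, which
appears in the work of Zywina \cite[\S4]{Z} and of Fukaya, Kato and Sharifi
\cite[\S2.4]{FKS}.

\section{Cycles of additive polynomials}\label{cycles}

Let $\OK$ be the ring of integers of $K$. We extend $v$ to $K^s$ and set
$\fm=\{x\in K^s: v(x)>0\}$. For a polynomial $Q\in K^s[S]$ we write $v(Q)$ for
the least valuation of its coefficients.

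\subsection{Ramification groups}

Let $L/K$ be a totally ramified Galois extension of degree $e$ with group~$G$.
Pick a uniformizer $\alpha$ of $L$, and let $f=\prod_{g\in G}(Y-g\alpha)\in K[Y]$
be its minimal polynomial.

Recall the upper numbering from \cite[IV, \S3]{S}. Set $i(g)=e\,v(g\alpha-\alpha)$.
By Lemma~3 there, the Herbrand function is
$\eta(x)=\frac1e\sum_g\min\{i(g),x+1\}-1$. An element $\sigma$ lies in $G^u$
when $\eta(i(\sigma)-1)\ge u$, that is, when
\begin{equation}\label{upper}
\sum_{g\in G}\min\{v(g\alpha-\alpha),\,v(\sigma\alpha-\alpha)\}\ \ge\ u+1.
\end{equation}
The group $G^u$ is the image of $I_K^u$. A finite unramified extension of $K$
does not change~$I_K^u$.

We equip $K[Y]$ with the Gauss valuation
\[
w\Big(\sum\nolimits_j c_jY^j\Big)=\min\nolimits_j\big(v(c_j)+j/e\big).
\]
It satisfies $w(PR)=w(P)+w(R)$, and $w(f)=1$ because $f$ is an Eisenstein
polynomial. If $\deg P<e$ then the nonzero terms of $P(\alpha)$ have distinct
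valuations, so that
\begin{equation}\label{lift}
w(P)=v(P(\alpha)).
\end{equation}

\begin{lem}\label{segment}
Let $\sigma\in G^u$ and set $\gamma=\alpha+(\sigma\alpha-\alpha)S\in L[S]$.
If $R\in K[Y]$ vanishes at $\alpha$ then $v(R(\gamma))\ge w(R)+u$.
\end{lem}
\begin{proof}
We have $f(\gamma)=\prod_g\big((\alpha-g\alpha)+(\sigma\alpha-\alpha)S\big)$,
so $v(f(\gamma))\ge u+1$ by~\eqref{upper}. Write $R=fR_1$. As
$v(\gamma)\ge1/e$, we have $v(R_1(\gamma))\ge w(R_1)=w(R)-1$. Add the two
inequalities.
\end{proof}

\subsection{The main estimate}

Theorem~\ref{main} needs the next statement only for true cycles, where all
$c_i$ are zero. The constants $c_i$ will be used in \S\ref{applications}.

\begin{prop}\label{cycle}
Let $\varphi=\sum_k a_kX^{q^k}\in\OK[X]$ with $v(a_0)>0$. Let $x_i\in K^s$,
$i\in\Z/n\Z$, satisfy $x_{i+1}=\varphi(x_i)+c_i$ with $c_i\in K$. Suppose that
$b\ge0$ and that
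\[
v\big(a_kx_i^{q^k}\big)\ge-b\quad\text{for all $i$ and $k$.}
\]
Then $I_K^u$ fixes all the $x_i$ whenever $u>b$.
\end{prop}
\begin{proof}
Take a finite Galois extension $L/K$ containing the $x_i$. Replacing $K$ by its
maximal unramified extension in $L$, we may use the notation above. Let
$\sigma\in G^u$ and let $\gamma$ be as in Lemma~\ref{segment}.

Write $x_i=P_i(\alpha)$ with $P_i\in K[Y]$ of degree less than~$e$. The
polynomial
\[
R_i=\varphi(P_i)-(P_{i+1}-c_i)
\]
vanishes at $\alpha$. By \eqref{lift} we have
$w(a_kP_i^{q^k})=v(a_kx_i^{q^k})\ge-b$ and
$w(P_{i+1}-c_i)=v(\varphi(x_i))\ge-b$. Hence $w(R_i)\ge-b$.
Now set $Q_i=P_i(\gamma)-x_i\in L[S]$, so that
\[
Q_i(0)=0,\qquad Q_i(1)=\sigma x_i-x_i.
\]
As $\varphi$ is additive, $\varphi(Q_i)-Q_{i+1}=R_i(\gamma)$. Thus
Lemma~\ref{segment} gives
\begin{equation}\label{approx}
v\big(\varphi(Q_i)-Q_{i+1}\big)\ge u-b>0.
\end{equation}

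We show by induction on $j$ that the coefficients $y_i$ of $S^j$ in the
polynomials $Q_i$ all lie in~$\fm$. They are zero for $j=0$. Let $j\ge1$. For
$k\ge1$ the coefficient of $S^j$ in $Q_i^{q^k}$ is either zero or the $q^k$-th
power of an earlier coefficient of $Q_i$, so it lies in~$\fm$. Therefore
\eqref{approx} gives $y_{i+1}-a_0y_i\in\fm$. Going once around the cycle we get
$(1-a_0^n)y_i\in\fm$. Since $1-a_0^n$ is a unit, $y_i\in\fm$.

Consequently the elements $z_i=Q_i(1)=\sigma x_i-x_i$ lie in~$\fm$. They
satisfy $\varphi(z_i)=z_{i+1}$, so they are periodic. But
$v(\varphi(z))>v(z)$ for every nonzero $z\in\fm$. Hence all $z_i$ are zero.
\end{proof}

\section{Ramification of torsion points}

\subsection{The bound}\label{bound}

\begin{proof}[Proof of Theorem~\ref{main}]
The polynomial $\varphi=\varphi_t$ has integral coefficients, and its linear
coefficient lies in $\fm$ because $t\in\pres$. As $t$ is not constant, the
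degree of $\varphi$ is $qd$ with $d\ge1$. Set $b=v(\Delta)/(q-1)$.

Let $\fp\ne\pres$ and $m\ge1$. Since $t$ is a unit of the finite ring
$A/\fp^m$, every $\fp^m$-torsion point is periodic under~$\varphi$. By
Proposition~\ref{cycle} it is enough to show that for a periodic point $x$ all
monomials of $\varphi(x)$ have valuation at least~$-b$.

For any $x\in K^s$ the monomials other than the leading one have valuation at
least $\min\{0,\,d\,v(x)\}$, while
\[
v(\Delta x^{qd})=d\,v(x)+(q-1)\big(d\,v(x)+b\big).
\]
If $d\,v(x)\ge-b$, these formulas give the required estimate. If $d\,v(x)<-b$,
they show that the leading monomial dominates and that
$v(\varphi(x))<d\,v(x)\le v(x)$. The same then applies to $\varphi(x)$, so the
valuation decreases strictly along the orbit and $x$ is not periodic.
\end{proof}

\subsection{Sharpness}

\begin{ex}\label{sharp}
Let $A=\Fq[t]$, let $\pi$ be a uniformizer of $K$, and let $b$ be a positive
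integer prime to the characteristic $p$. Define $E$ by
\[
\varphi_t=X^q-\pi^{(q-1)b}(X^q-X)^q.
\]
Then $\pres=(t)$ and $v(\Delta)/(q-1)=b$. A solution of $x^q-x=\pi^{-b}$ is
fixed by $\varphi_t$, so it is a $(t-1)$-torsion point. The element
$y=x+x^p+\dots+x^{q/p}$ satisfies $y^p-y=\pi^{-b}$, so $K(y)/K$ is cyclic of
degree $p$ with break~$b$ \cite[IV, \S2, Exercise~5]{S}. Hence $I_K^b$ acts
nontrivially on $T_{(t-1)}E$.
\end{ex}

\section{Applications}\label{applications}

\subsection{Period lattices}\label{periods}

We recall Tate uniformization from \cite[\S7]{Dr} and \cite[\S6.2]{P}. If $E$
has rank $r$ and stable reduction, there is a Galois-equivariant isomorphism of
$A$-modules $E(K^s)\cong D(K^s)/\Lambda$. Here $D$ is a Drinfeld module of some
rank $s\ge1$, given by polynomials $\psi_a\in\OK[X]$ with
$\psi_a'(0)=\varphi_a'(0)$ and with unit leading coefficients for $a\ne0$. The
\emph{period lattice} $\Lambda$ is a projective $A$-submodule of $D(K^s)$ of
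rank $r-s$, and it has no nonzero integral elements. After a finite separable
extension of $K$, every $E$ has stable reduction and $\Lambda$ is
\emph{defined over~$K$}, that is, $\Lambda\subset D(K)$. We assume both
properties from now on.

Normalize the absolute value of the completion $F_\infty$ by $|a|=\#A/(a)$ for
nonzero $a\in A$, so that $\deg\psi_a=|a|^s$. The \emph{height} of
$z\in D(K^s)$ is $\|z\|=\max\{0,-v(z)\}$. The leading monomial of $\psi_a(z)$
dominates when $v(z)<0$, whence
\begin{equation}\label{height}
\|az\|=|a|^s\,\|z\|.
\end{equation}
Nonzero periods have positive integer height.

For $a\notin\pres$ the reduction of $\psi_a$ is separable of degree $|a|^s$.
So $D[a]$ has $|a|^s$ elements, and they are fixed by~$I_K$. Let
$T=\varprojlim_{a\notin\pres}D[a]=\prod_{\fp\ne\pres}T_\fp D$. This is a
torsion-free $A$-module. For $\lambda\in\Lambda$ and $\sigma\in I_K$ the
\emph{Kummer pairing} is
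\[
[\lambda,\sigma)=(\sigma z_a-z_a)_a\in T,\qquad\text{where } az_a=\lambda.
\]
It does not depend on the choice of the $z_a\in D(K^s)$. It is $A$-linear in
$\lambda$ and a continuous homomorphism in~$\sigma$.

We have $E[a]=\{z: az\in\Lambda\}/\Lambda$. The map $z\mapsto az$ presents this
module as an extension of $\Lambda/a\Lambda$ by $D[a]$, and $\sigma$ adds to $z$
the $a$-component of $[az,\sigma)$. Pass to the limit. The automorphisms of
$\prod_{\fp\ne\pres}T_\fp E$ which are trivial on $T$ and on the quotient by
$T$ form the group $\Hom_A(\Lambda,T)$, and $I_K$ acts through
\begin{equation}\label{action}
I_K\to\Hom_A(\Lambda,T),\qquad\sigma\mapsto[\ \cdot\ ,\sigma).
\end{equation}

\begin{lem}\label{kummer}
If $u>\|\lambda\|$ then $[\lambda,\sigma)=0$ for all $\sigma\in I_K^u$.
\end{lem}
\begin{proof}
Every $a\notin\pres$ divides $t^n-1$ for some $n\ge1$. So it suffices to show
that $I_K^u$ fixes each $z$ with $(t^n-1)z=\lambda$. Set $x_i=t^iz$ for
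$0\le i<n$. Reading the indices modulo $n$ we have
$x_{i+1}-\psi_t(x_i)\in\{0,-\lambda\}$. By \eqref{height} the monomials of
$\psi_t(x_i)$ have valuation at least
\[
-|t|^s\|x_i\|\ge-|t|^{sn}\|z\|=-\|\lambda\|.
\]
Apply Proposition~\ref{cycle}.
\end{proof}

\subsection{The conductor}

Set $V=F_\infty\otimes_A\Lambda$. The function $N=\|\cdot\|^{1/s}$ on $\Lambda$
extends by homogeneity and continuity to an ultrametric seminorm on~$V$. The
subgroup $\Lambda\subset V$ is discrete and cocompact. An open subgroup of $V$
which meets $\Lambda$ only in $0$ embeds in $V/\Lambda$, so its Haar measure is
at most that of $V/\Lambda$. This applies to $\{N<1\}$, which therefore contains
no line. Thus $N$ is a norm. As in \cite{M}, we give the ball $\{N\le1\}$
measure~$1$ and define $\vol(\Lambda)$ as the measure of $V/\Lambda$.

\begin{proof}[Proof of Theorem~\ref{volume}]
If $\Lambda=0$ then $\cond=0$. Suppose that $n=r-s\ge1$. Let $h\ge1$ be the
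least integer such that the periods of height at most $h$ span~$V$. For
$\sigma\in I_K^{h+1}$ the map $[\ \cdot\ ,\sigma)$ kills these periods by
Lemma~\ref{kummer}. It is therefore zero, as $T$ is torsion-free. Hence
$\cond\le h$. It remains to show that $\rho=h^{1/s}$ is at most
$q_\infty^n\vol(\Lambda)$.

The periods with $N<\rho$ lie in a hyperplane $W\subset V$. Take a vector
outside $W$ and subtract from it a nearest point of~$W$. The result spans a line
$W'$ such that $N(y+y')=\max\{N(y),N(y')\}$ for $y\in W$, $y'\in W'$. So our
measure is the product of the measures on $W$ and $W'$ which give the closed
unit balls measure~$1$. Consider the open subgroup
\[
C=\{y\in W: N(y)<1\}\oplus\{y'\in W': N(y')<\rho\}.
\]
A period in $C$ has $N<\rho$, so it lies in $W$. It then has $N<1$ and is zero.
Hence the measure of $C$ is at most $\vol(\Lambda)$.

Scaling the unit balls by powers of a uniformizer of $F_\infty$, we see that the
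two summands of $C$ have measure at least $q_\infty^{-(n-1)}$ and
$\rho/q_\infty$ respectively. Thus $\rho\,q_\infty^{-n}\le\vol(\Lambda)$.
\end{proof}

\subsection{The image of inertia}

\begin{proof}[Proof of Theorem~\ref{open}]
A finite separable extension of $K$ replaces $I_K$ by a subgroup of finite
index, so the assumptions of \S\ref{periods} are harmless. Pick a nonzero period
$\lambda$ and set $h=\|\lambda\|$. Let $H$ be the closed subgroup
$[\lambda,I_K)\subset T$, and let $H_a$ be its image in $D[a]$.

Let $az=\lambda$ with $a\notin\pres$. The $I_K$-orbit of $z$ is $z+H_a$, so $z$
has degree $\#H_a$ over the maximal unramified extension of~$K$. Hence
$\#H_a\cdot v(z)\in\Z$. But $v(z)=-h/|a|^s$ by~\eqref{height}. So the index
$|a|^s/\#H_a$ of $H_a$ in $D[a]$ divides $h$. As this holds for all $a$, the
index of $H$ in $T$ is at most~$h$.

Since $\Lambda$ has rank $1$, evaluation at $\lambda$ embeds
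$\Hom_A(\Lambda,T)$ in $T$. Therefore the image of \eqref{action} has index at
most~$h$. Finally, $\Hom_A(\Lambda,T)$ is the group of points of the subgroup
scheme $U$ of automorphisms which are trivial on $T$ and on the quotient by~$T$.
These two modules are free over $\prod_{\fp\ne\pres}A_\fp$ of ranks $r-1$
and~$1$, so $U\cong\Ga^{r-1}$. Projecting to the factor at $\fp$ gives the last
assertion.
\end{proof}

\end{document}
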